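\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\FM}{FM}
\newcommand{\cO}{\mathscr O}
\newcommand{\cG}{\mathscr G}
\newcommand{\cL}{\mathscr L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\title[Varieties with small $P_2$]{Varieties of maximal Albanese dimension with small $P_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth complex projective varieties of maximal Albanese dimension with $P_2\le 5$. In arbitrary Kodaira dimension $\kappa$, we classify those for which $P_2$ is minimal with respect to the cohomological support locus. When the Iitaka base has simple Albanese variety, we classify those with $P_2\le\sqrt2\cdot 2^{\kappa}$.
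\end{abstract}

\maketitle

An irregular variety with very few pluricanonical forms can often be written down explicitly. The first instance is Kawamata's characterization of abelian varieties (\cite{Ka}), made effective by Chen and Hacon (\cite{CH1}): a smooth projective variety $X$ with $q(X)=\dim(X)$ and $P_2(X)=1$ is birational to an abelian variety. The varieties with $q(X)=\dim(X)$ and $P_3(X)=2$, $3$, or $4$ were then determined in \cite{HP}, \cite{Ha}, and \cite{CH3}.

Jiang (\cite{J2}) settled the case $q(X)=\dim(X)$ and $P_2(X)=2$. To state his result and ours, let $V$ be a normal projective variety and $D$ a reduced divisor on $V$. We call $(V,D)$ a {\em base} of $X$ if $X$ is birational to a diagonal quotient $(K\times W)/G$, where
\begin{itemize}
\item $W$ is a normal variety and $W\to V$ is a finite Galois cover, with abelian group $G$, whose branch locus has divisorial part $D$;
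\item $K$ is an abelian variety on which $G$ acts faithfully by translations.
\end{itemize}
Jiang's hypotheses imply that $X$ has maximal Albanese dimension (\cite{J1}), and his theorem says that $X$ has as a base an elliptic curve with two points.

For larger values of $P_2$, bases of higher dimension appear. We will meet three types, of dimension $n$; the letter $\Theta$ stands for a principal polarization.
\begin{itemize}
\item[(I)] $V$ is an abelian variety and $D\equiv2\Theta$.
\item[(II)] $V$ is a double cover of an abelian variety, branched along a reduced divisor of class $2\Theta$, and $D=0$.
\item[(III)] Let $\Lambda$ be an ample line bundle on an abelian variety $B$ of dimension $n\ge2$ such that $|\Lambda|$ is a pencil without fixed component, and let $\widetilde B\subset B\times\PP^1$ be the total space of the pencil. The group $K(\Lambda)\simeq(\ZZ/2)^2$ of translations preserving $\Lambda$ acts freely on $\widetilde B$. Then $V=\widetilde B/K(\Lambda)$, and $D$ is the image of an invariant union of four fibers of $\widetilde B\to\PP^1$.
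\end{itemize}
For these types, $h^0(V,2K_V+D)$ is $2^n$, $2^n+1$, and $3\cdot2^{n-1}-1$ respectively. Our first result extends the classification from $P_2=2$ to $P_2\le5$ (Theorem \ref{five}).

\medskip\noindent{\bf Theorem } {\em
A smooth projective variety $X$ of maximal Albanese dimension satisfies $P_2(X)\le5$ if and only if it has a base $(V,D)$ which is
\begin{itemize}
\item a point,
\item a curve of genus $\gamma\ge1$ with $2\le3\gamma-3+\deg D\le5$, or
\item a surface of type {\rm I}, {\rm II}, or {\rm III}.
\end{itemize}
The base can be chosen with $\dim(V)=\kappa(X)$ and $h^0(V,2K_V+D)=P_2(X)$.}
\medskip

The method works in all Kodaira dimensions. Each component of
$$V^0(\omega_X)=\{P\in\Pic^0(X)\mid H^0(X,\omega_X\otimes P)\ne0\}$$
is a translate of an abelian subvariety, so it defines a morphism from $X$ to the dual abelian variety. Let $d(X)$ be the largest dimension of the images of these morphisms. If the Albanese morphism is surjective, $d(X)=\dim V^0(\omega_X)$. Jiang's theorem is the case $d(X)=1$ of the equality statement below (Theorem \ref{minimal}).

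\medskip\noindent{\bf Theorem } {\em
If $X$ has maximal Albanese dimension and $\kappa(X)\ge1$, then $P_2(X)\ge2^{d(X)}$. Equality holds if and only if $X$ has a base of type {\rm I} and dimension $d(X)$, and then $\kappa(X)=d(X)$.}
\medskip

Over a simple abelian variety, the first two values of $P_2$ are followed by a gap of exponential length (Theorem \ref{gap}).

\medskip\noindent{\bf Theorem } {\em
Let $X$ have maximal Albanese dimension and Kodaira dimension $n\ge2$, and assume that the base of its Iitaka fibration has simple Albanese variety. If $P_2(X)\le\sqrt2\cdot2^n$, then $X$ has a base of type {\rm I}, {\rm II}, or {\rm III}, and $P_2(X)$ is $2^n$, $2^n+1$, or $3\cdot2^{n-1}-1$ accordingly. The same holds whenever $P_2(X)<3\cdot2^{n-1}$, except possibly if $X$ comes from a cover $W\to V$ of an abelian variety $V$ whose ramification indices are all odd.}
\medskip

All three values occur for each $n\ge2$ (Example \ref{example}). We do not know whether the exception is needed, nor whether $P_2(X)\ge2^{\kappa(X)}$ always holds.

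For surfaces of general type and maximal Albanese dimension, $P_2=K^2+\chi$ and more is known. The case $P_2=5$ follows from the Severi inequality and its equality case (\cite{Pa}, \cite{BPS1}, \cite{LZ}), which we use. Surfaces with $p_g=q=2$ and $K^2=5$ or $6$ are classified by Du, Jiang, and Zhang (\cite{DJZ}). For $n=2$, double covers of type III were studied by Penegini and Polizzi (\cite{PePo}).

We rely on the decomposition theorem of Chen and Jiang (\cite{CJ}) and on the rank functions of \cite{BPS2} and \cite{JP}. Estimating these functions by restriction to hyperplane sections of \'etale covers is a method of Pardini (\cite{Pa}) and of Barja, Pardini, and Stoppino, who obtain inequalities of Castelnuovo type in \cite{BPS2}. The use of valuations and the Brunn--Minkowski inequality goes back to Okounkov (\cite{Ok}). The presentation of a sheaf with $\chi=1$ through its Fourier--Mukai transform comes from \cite{CH4}, and it is combined with rank functions in \cite{DJZ}.

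All varieties are defined over $\mathbb C$.

\section{Preliminaries}

\subsection{Sheaves on abelian varieties}\label{sheaves}
Let $E$ be a coherent sheaf on an abelian variety $A$ of dimension $g$, and put $V^i(E)=\{\alpha\in\Pic^0(A)\mid H^i(E\otimes\alpha)\ne0\}$. The sheaf $E$ is {\em M-regular} if $V^i(E)$ has codimension $>i$ for all $i>0$, and {\em IT$_0$} if these loci are empty.

We write $h(E)$ for $h^0(E\otimes\alpha)$ with $\alpha$ general. For a class $\xi\in\mathrm{NS}(A)_\QQ$, choose an isogeny $\mu$ such that $\mu^*\xi$ is the class of a line bundle $L$, and set
$$h(E\tw\xi)=h(\mu^*E\otimes L)/\deg\mu,\qquad\chi(\xi)=\xi^g/g!.$$
For $\xi$ ample, $x\mapsto h(E\tw{x\xi})$ is continuous (\cite{JP}, Theorem A). If $\Gamma$ is a divisor on a variety with a morphism $a$ to $A$, we put $h(\Gamma+\xi)=h(a_*\cO(\Gamma)\tw\xi)$. We use two facts repeatedly.
\begin{itemize}
\item[(F1)] An M-regular sheaf $E$ is generated by the sections of the $E\otimes\alpha$, with $\alpha$ in any nonempty open subset of $\Pic^0(A)$ (\cite{PP1}). In particular, $h(E')<h(E)$ for every proper subsheaf $E'\subsetneq E$.
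\item[(F2)] Let $S$ be smooth projective and $a:S\to A$ generically finite onto its image. Then $a_*\omega_S$ is a direct sum of sheaves $p_T^*F\otimes Q$, where $p_T:A\to A/T$ is the quotient by an abelian subvariety, $F\ne0$ is M-regular, and $Q$ is torsion (\cite{CJ}). By the Krull--Schmidt theorem, so is any direct summand of $a_*\omega_S$. For $i>0$, $V^i(a_*\omega_S)$ is a finite union of translates of proper abelian subvarieties (\cite{GL}).
\end{itemize}
We call $T$ the {\em kernel} of the summand. Each summand has support $a(S)$, so $a(S)$ is $T$-invariant. The summands with kernel $0$ form the {\em M-regular part}; the others have $h=0$.

\subsection{The Iitaka base}\label{setup}
From now on, $X$ is a smooth projective variety of maximal Albanese dimension and $n=\kappa(X)$. By Kawamata's structure theorem (\cite{Ka}, Theorem 13; see also \cite{HP}, Proposition 2.1), $X$ is birational to a quotient $(K\times W)/G$ as in the introduction, with $W$ of general type and dimension $n$, and $W/G$ of maximal Albanese dimension. Conversely, every such pair $(W,G)$ comes from a variety of maximal Albanese dimension and Kodaira dimension $n$.

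Choose a smooth projective model $Y$ of $W/G$ such that the normalization of $Y$ in $W$ is branched along a simple normal crossing divisor $D=\sum D_i$. We are free to pass to higher models. Let $a:Y\to A=\Alb(Y)$ be the Albanese morphism and $g=\dim(A)$. We replace $W$ by an equivariant resolution, with a morphism $\pi:W\to Y$. Then
$$\pi_*\omega_W=\bigoplus_\rho\cO_Y(K_Y+L_\rho),\qquad L_\rho\sim_\QQ\sum_i a_{\rho,i}D_i,\quad0\le a_{\rho,i}<1,$$
where $\rho$ runs over the characters of $G$. Let $D_\rho$ be the sum of the $D_i$ with $a_{\rho,i}\ne0$; it is the branch divisor of the cyclic cover defined by $\rho$. On its components, $a_{\rho^{-1},i}=1-a_{\rho,i}$, and we have $L_\rho+L_{\rho^{-1}}\sim D_\rho$. Put
$$\cG_\rho=a_*\cO_Y(K_Y+L_\rho),\qquad h_\rho=h(\cG_\rho).$$

\begin{lemm}\label{formula}
We have $P_2(X)=h^0(Y,2K_Y+D+\alpha)$ for all $\alpha\in\Pic^0(A)$, and the direct image of $\cO_Y(2K_Y+D)$ on any quotient of $A$ is IT$_0$. Moreover, $P_2(X)\le h^0(V,2K_V+D_V)$ for any base $(V,D_V)$ of $X$.
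\end{lemm}

\begin{proof}
For any base, $H^0(X,2K_X)$ is the space of invariant bicanonical forms on a resolution of the cover. In codimension one, an invariant form is regular exactly when it has at most simple poles along the branch divisor. This gives the last assertion.

Let $\sigma$ be a local section of $2K_Y+D$, where $D=\{x_1\cdots x_k=0\}$, and let $v$ be the valuation of a divisor on $W$. Logarithmic top forms have at most simple poles, so $v(\sigma)\ge-2+\sum v(x_i)$. If the sum is $0$, then $\sigma$ is regular at the center of $v$. The sum is never $1$, because at a smooth point of $D$ the equation of $D$ becomes locally a proper power on the cover. Hence $\cO_Y(2K_Y+D)=(\pi_*\omega_W^2)^G$.

The canonical model of $W$ (\cite{BCHM}) maps to $A$. Kawamata--Viehweg vanishing on it shows that the direct image of $\omega_W^2$ on any quotient of $A$ is IT$_0$. So is its invariant part, and in particular $h^0$ does not depend on $\alpha$.
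\end{proof}

For type II, $h^0(2K_V)=h^0(2\Theta)+h^0(\Theta)$. For type III, let $N$ be the class of a fiber of $\widetilde B\to\PP^1$. Then $K_{\widetilde B}=\Lambda-N$, so $2K_V+D_V$ pulls back to $2\Lambda+2N$. By the restriction sequence of $\widetilde B\subset B\times\PP^1$, this bundle has $3\cdot2^{n+1}-4$ sections and no higher cohomology. Dividing by $4$ gives the value stated in the introduction.

\subsection{Cohomological loci}
An element of $V^0(\omega_X)$ is trivial on $K$, so it differs from an element of $\Pic^0(A)$ by a character of $G$. Thus $V^0(\omega_X)$ is a union of translates of the loci $V^0(\cG_\rho)$, one for each $\rho$. If $T$ is the kernel of a summand of some $\cG_\rho$, the image of $Y$ in $A/T$ has dimension $e(T)=n-\dim(T)$. Therefore
$$d(X)=\max_Te(T),$$
and $d(X)=n$ if and only if some $h_\rho$ is positive. By \cite{CH2}, Theorem 2.3, the subvarieties $\Pic^0(A/T)$ generate $\Pic^0(A)$. In particular, $d(X)\ge1$ when $n\ge1$.

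The next lemma is a form of the symmetry of cohomological loci under inversion (compare \cite{CJ}).

\begin{lemm}\label{symmetry}
If $h_\rho>0$, then $h_{\rho^{-1}}>0$.
\end{lemm}

\begin{proof}
Let $r_\rho(T)$ be the total rank on $a(Y)$ of the summands of $\cG_\rho$ with kernel $T$. Suppose that $a(Y)$ is $T$-invariant, and put $k=\dim(T)$. Let $T_0\subset a(Y)$ be a general translate of $T$, and $S=a^{-1}(T_0)$. We compute $\sum_{Q\in\Pic^0(T_0)}h^k(T_0,\cG_\rho|_{T_0}\otimes Q)$ in two ways.

A summand with kernel $T'\supset T$ contributes its rank. If $T'\not\supset T$, then by (F1) the restricted and twisted summand is a quotient of a sum of nontrivial elements of $\Pic^0(T_0)$, so its $H^k$ vanishes. The total is thus $\sum_{T'\supset T}r_\rho(T')$.

By relative vanishing and Serre duality, it is also $\sum_Qh^0(S,-L_\rho-Q)$. This counts the pairs $(S_0,Q)$, where $S_0$ is a component of $S$ disjoint from $D_\rho$ on which $L_\rho+Q$ is trivial. The count is the same for $\rho$ and $\rho^{-1}$. Descending induction on $\dim(T)$ gives $r_\rho(0)=r_{\rho^{-1}}(0)$.
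\end{proof}

The following lemma reduces our questions to the case $d(X)=n$. Its proof begins with an argument that Jiang attributes to Chen and Debarre, and part (2) is a variant of a proposition in \cite{J2}, \S1.

\begin{lemm}\label{reduction}
Let $T$ and $T'$ be kernels of summands of sheaves $\cG_\rho$ and $\cG_{\rho'}$.
\begin{itemize}
\item[\rm(1)] If $0<e(T)<n$, there is a variety $X_T$ of maximal Albanese dimension, with $\kappa(X_T)=d(X_T)=e(T)$, and a strict inclusion
$$H^0(X_T,2K_{X_T})\subsetneq H^0(X,2K_X).$$
The function field of the Iitaka base of $X_T$ is the algebraic closure in $\mathbb C(Y)$ of the function field of $p_Ta(Y)$, and the inclusion preserves ratios of sections.
\item[\rm(2)] If the image of $Y$ in $A/T\times A/T'$ has dimension $e(T)+e(T')$, then $d(X)\ge e(T)+e(T')$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $p_T^*F\otimes Q$ be the summand. Replace $W$ by its compositum with the \'etale cover of $Y$ defined by $Q$. The group remains abelian, and neither $D$ nor the set of kernels changes. We may thus assume that $Q$ is trivial. Let $f:W\to Z$ be an equivariant smooth model of the Stein factorization of $W\to A/T$, and let $k=\dim(T)$. By Koll\'ar's theorems (\cite{Ko}, I, Proposition 7.6, and II, Theorem 3.4), the $k$th direct image of $\omega_W$ on $A/T$ is the direct image of $\omega_Z$. It contains $F$, so
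\begin{equation}\label{onZ}
H^0(Z,\omega_Z\otimes\beta)\ne0\quad\text{for all }\beta\in\Pic^0(A/T).
\end{equation}
Hence $\chi(\omega_Z)>0$ and $Z$ is of general type. Let $X_T$ be a variety attached to $Z$ and the image of $G$ in its automorphism group. Then $\kappa(X_T)=d(X_T)=\dim(Z)$.

Wedging with a general invariant $k$-form on $A$ gives an equivariant injection $f^*\omega_Z\to\omega_W$, hence injections
$$H^0(Z,2K_Z+\beta)^G\to H^0(Y,2K_Y+D+\beta)$$
between spaces of dimensions $P_2(X_T)$ and $P_2(X)$. Let $S$ be a component of a general fiber of $Y\to A/T$. The sections coming from $Z$ are all proportional on $S$. If $P_2(X_T)=P_2(X)$, then Lemma \ref{formula} and (F1) give $h^0(S,2K_S+D|_S)=1$. But this number is the second plurigenus of a variety of maximal Albanese dimension and Kodaira dimension $k>0$, so it is at least $2$ (\cite{CH1}). This proves (1).

For (2), arrange (\ref{onZ}) for both $T$ and $T'$. The morphism $W\to Z\times Z'$ is dominant. Wedging twisted top forms on $Z$ and $Z'$ with a general invariant form on $A$ of complementary degree, we get $H^0(W,\omega_W\otimes\beta\otimes\beta')\ne0$ for all $\beta$ and $\beta'$. So some kernel is contained in $T\cap T'$.
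\end{proof}

\section{Products of continuous linear systems}

\begin{lemm}\label{discrete}
Let $U_0,U_1,U_2$ be spaces of sections of line bundles on a smooth projective variety $S$ of dimension $r\ge1$. If $U_0$ defines a generically finite map, then for all $s\ge r$,
$$\dim(U_1U_2U_0^s)\ge2^r\sqrt{\dim U_1\dim U_2}.$$
\end{lemm}

\begin{proof}
Choose local coordinates at a general point of the form $u_1/u_0,\dots,u_r/u_0$, with $u_j\in U_0$ and $u_0$ nonzero at the point. Let $\Sigma_i\subset\ZZ^r$ be the set of lexicographically initial exponents of the elements of $U_i$; it has $\dim U_i$ elements. The initial exponents of the product include $\Sigma_1+\Sigma_2+\{0,1\}^r$. The cardinality of this set is the volume of $(\Sigma_1+[0,1]^r)+(\Sigma_2+[0,1]^r)$, and we apply the Brunn--Minkowski inequality.
\end{proof}

Let $b:S\to A$ be generically finite onto its image, and let $\cL_1,\cL_2$ be line bundles on $S$. For subsheaves $E_i\subset b_*\cL_i$, we denote by $E_1E_2\subset b_*(\cL_1\otimes\cL_2)$ the image of $E_1\otimes E_2$.

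\begin{coro}\label{BM}
We have $h(\cL_1\otimes\cL_2)\ge2^r\sqrt{h(\cL_1)h(\cL_2)}$. If $\Pic^0(A)\to\Pic^0(S)$ is injective, we also have $h(E_1E_2)\ge2^r\sqrt{h(E_1)h(E_2)}$.
\end{coro}

\begin{proof}
The first statement follows from the second, after replacing $A$ by the dual of the image of $\Pic^0(A)$. In the second, the base change of $S$ by multiplication by $m$ is connected. Apply Lemma \ref{discrete} on it, with $U_0=H^0(A,H)$ for a fixed very ample $H$, and with the sections of general twists of the pull-backs of the $E_i$. We obtain $h(E_1E_2\tw{rH/m^2})\ge2^r\sqrt{h(E_1)h(E_2)}$, and we let $m\to\infty$.
\end{proof}

To go further, we need the structure of the sheaves with $h=1$.

\begin{lemm}\label{hone}
Let $E$ be an M-regular sheaf on $A$ with $h(E)=1$, whose support lies in no translate of a proper abelian subvariety. There are an ample line bundle $\Lambda$ on $\widehat A$, with $\delta=h^0(\Lambda)$, and an exact sequence
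$$0\to R\to U\to E\to0,$$
where the pull-back of $U$ by $\varphi_\Lambda:\widehat A\to A$ is the sum of $\delta$ copies of a line bundle numerically equivalent to $\Lambda$. The class $\ell=c_1(U)/\delta$ is ample, $\varphi_\ell=\varphi_\Lambda^{-1}$, and $\chi(\ell)=1/\delta$. Moreover:
\begin{itemize}
\item[\rm(1)] for every isogeny $\mu$ factoring through $\varphi_\Lambda$, there is a line bundle $L$ of class $\mu^*\ell$ such that $\mu^*E\otimes L^{-1}$ is generated by a space of sections of dimension $\delta$;
\item[\rm(2)] if $\xi$ is zero or ample and $\ell-\xi$ is ample, then $h(E\tw{-\xi})=\delta\chi(\ell-\xi)$;
\item[\rm(3)] if $V^i(E)$ is finite for all $i>0$, then $R$ is a homogeneous vector bundle, and for $\xi$ ample,
$$h(E\tw\xi)=\delta\chi(\ell+\xi)-(\delta-\rank E)\chi(\xi).$$
\end{itemize}
\end{lemm}

\begin{proof}
Let $\FM$ be Mukai's transform composed with Grothendieck duality; it is a contravariant involutive equivalence (\cite{Mu}, \cite{Sc}). Since $E$ is M-regular, $\FM(E)$ is a torsion-free sheaf of rank $h(E)$ (\cite{PP2}). So $\FM(E)=I_Z\otimes\Lambda$, with $Z$ of codimension at least $2$.

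By base change, the fiber of $E$ at $x\in A$ is dual to $H^0(I_Z\otimes\Lambda\otimes P_x^{-1})$, where $P_x\in\Pic^0(\widehat A)$ corresponds to $x$. If $\Lambda$ were not ample, its effective twists would lie in a translate of a proper abelian subvariety. Hence $\Lambda$ is ample, and $U=\FM(\Lambda)$ has the stated form by \cite{Mu}, Proposition 3.11. On fibers, $U\to E$ is dual to an inclusion, so it is surjective. Its kernel is $R=\FM(\Lambda|_Z)$.

We have $h(R)=0$, so $\mu^*R$ contains no ample line bundle, and (1) follows. For $H$ ample and $i\le1$,
$$H^i(\mu^*R\otimes H^{-1})=\operatorname{Ext}^i(\widehat\mu_*(\Lambda|_Z),\FM(H))=0,$$
because $\FM(H)$ is locally free and $Z$ has codimension at least $2$. This gives (2). In (3), $\FM(E)$ is locally free outside a finite set, so $Z$ is finite. Then $R$ is an iterated extension of elements of $\Pic^0(A)$, and the formula follows.
\end{proof}

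We return to the morphism $a:Y\to A$ of \S\ref{setup}, with $n\ge1$.

\begin{prop}\label{equality}
Let $E_i\subset a_*\cL_i$, $i=1,2$, be M-regular sheaves with $h(E_i)=1$. If $h(E_1E_2)=2^n$, then $a$ is surjective, and $E_1$ and $E_2$ are line bundles defining the same principal polarization.
\end{prop}

\begin{proof}
Let $\ell_i,\delta_i$ be given by Lemma \ref{hone}. Put $F=E_1E_2$ and $\psi(t)=h(F\tw{-t(\ell_1+\ell_2)})$. Let $\lambda_1,\dots,\lambda_g>0$ be the eigenvalues of $\ell_2$ with respect to $\ell_1$, and set
$$\tau_1=\sum_j(1+\lambda_j),\qquad\tau_2=\sum_j(1+\lambda_j^{-1}).$$
We claim that, for rational $0<t<1$,
\begin{equation}\label{increment}
\psi(0)-\psi(t)\ge2^n\,\frac{\sqrt{\tau_1\tau_2}}{2g}\,\bigl(1-(1-t)^g\bigr).
\end{equation}

Fix very ample divisors $H_i\equiv c\ell_i$ and put $H=H_1+H_2$. Let $\mu$ be multiplication by a large multiple $m$ of $c$, and let $\nu=m^2/c$, so that $\mu^*\ell_i=\nu H_i$. On the base change of $Y$ by $\mu$, let $S$ be the preimage of a general member of $|H|$. The equation of this member is a nonzerodivisor on $\mu^*(a_*\cL_i/E_i)$. So a section of a twist of $\mu^*E_i$ vanishes on $S$ exactly when it is divisible by that equation within $\mu^*E_i$. The same holds for $F$.

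Take $\alpha_1,\alpha_2\in\Pic^0(A)$ general. For $0\le k\le t\nu$, let $U_{i,k}$ be the restriction to $S$ of $H^0(\mu^*E_i(-kH_i)\otimes\alpha_i)$. By Lemma \ref{hone}(2),
\begin{align*}
m^{-2g}\dim U_{i,k}&=\delta_i\chi\bigl((1-\tfrac k\nu)\ell_i\bigr)-\delta_i\chi\bigl((1-\tfrac k\nu)\ell_i-\tfrac1\nu(\ell_1+\ell_2)\bigr)\\
&=\tfrac{\tau_i}{\nu}(1-\tfrac k\nu)^{g-1}+O(\nu^{-2}).
\end{align*}
The product $U_{1,k}U_{2,k}H^0(H)^n$ lies in the restriction to $S$ of the space of sections of $\mu^*F((n-k)H)\otimes\alpha_1\otimes\alpha_2$. If $n\ge2$, then $S$ is smooth and irreducible, and Lemma \ref{discrete} gives
$$m^{2g}\bigl(\psi(\tfrac{k-n}\nu)-\psi(\tfrac{k-n+1}\nu)\bigr)\ge2^{n-1}\sqrt{\dim U_{1,k}\dim U_{2,k}}.$$
This also holds for $n=1$, since each factor then contains a section vanishing nowhere on the finite set $S$. Summing over $k$ and letting $m\to\infty$ proves (\ref{increment}).

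By the Cauchy--Schwarz inequality, $\sqrt{\tau_1\tau_2}\ge\sum_j(\lambda_j^{1/2}+\lambda_j^{-1/2})\ge2g$. Since $\psi(0)=2^n$, letting $t\to1$ shows that all $\lambda_j$ are $1$. Thus $\ell_1=\ell_2=\ell$ and $\delta_1=\delta_2=\delta$. Taking $t=1/2$, we now get
$$h(F\tw{-\ell})\le2^{n-g}.$$
On the other hand, pass to the cover in Lemma \ref{hone}(1), and multiply $H^0(\mu^*E_1\otimes\alpha)$ by the $\delta$ sections of $\mu^*E_2\otimes L^{-1}$. This gives $h(F\tw{-\ell})\ge1$. The inequality is strict if $\delta\ge2$, because multiplication by a nonconstant rational function preserves no nonzero finite-dimensional space of sections. Hence $g=n$ and $\delta=1$. Each $E_i$ is then a nonzero torsion-free quotient of a line bundle of class $\ell$.
\end{proof}

\section{Varieties with $P_2(X)=2^{d(X)}$}

\begin{theo}\label{minimal}
Let $X$ be a smooth projective variety of maximal Albanese dimension with $\kappa(X)\ge1$. Then $P_2(X)\ge2^{d(X)}$. Equality holds if and only if $X$ has a base of type {\rm I} and dimension $d(X)$, and in that case $\kappa(X)=d(X)$.
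\end{theo}

\begin{proof}
Assume first $d(X)=n$. By Lemma \ref{symmetry}, there is a character $\rho$ such that the M-regular parts $E_1$ of $\cG_\rho$ and $E_2$ of $\cG_{\rho^{-1}}$ are nonzero. Since $E_1E_2\subset a_*\cO_Y(2K_Y+D)$, Corollary \ref{BM} gives
\begin{equation}\label{basic}
P_2(X)\ge h(E_1E_2)\ge2^n\sqrt{h_\rho h_{\rho^{-1}}}\ge2^n.
\end{equation}
Suppose that $P_2(X)=2^n$. By Proposition \ref{equality}, $a$ is surjective and $E_1E_2$ is a line bundle of class $2\Theta$. By Lemma \ref{formula} and (F1), it equals $a_*\cO_Y(2K_Y+D)$. This sheaf therefore has rank one, so $a$ is birational and $a_*D\equiv2\Theta$. Thus $(A,a_*D)$ is a base of type I.

If $d(X)<n$, choose $T$ with $e(T)=d(X)$. Lemma \ref{reduction} and the first case give $P_2(X)>P_2(X_T)\ge2^{d(X)}$. Finally, a base of type I and dimension $d(X)$ gives $P_2(X)\le2^{d(X)}$ by Lemma \ref{formula}.
\end{proof}

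\section{Varieties with $P_2(X)<3\cdot2^{\kappa(X)-1}$}

In this section, $n\ge2$. We begin by estimating the contribution of an additional branch component.

\begin{lemm}\label{extra}
Let $M$ be a nef and big divisor on $Y$ with $K_Y+L_{\rho^{-1}}-M$ effective, and let $\Delta$ be a component of $D-D_\rho$. Put $\Gamma=K_\Delta+(L_\rho+M)|_\Delta$. Then
$$P_2(X)\ge h(K_Y+L_\rho+M)+h(\Gamma).$$
If $M|_\Delta$ is big and $a_*\cO_\Delta(\Gamma)\ne0$, then $h(\Gamma)>0$. If $A$ is simple, $M$ is the pull-back of an ample divisor on $A$, and $\Delta$ is not contracted by $a$, then $h(\Gamma)\ge2^{n-1}$.
\end{lemm}

\begin{proof}
We have $K_Y+L_\rho+M+\Delta\le2K_Y+D$, and $H^1(K_Y+L_\rho+M+\alpha)=0$ by Kawamata--Viehweg vanishing. Restriction to $\Delta$ gives the inequality. If $M|_\Delta$ is big, the same vanishing theorem shows that $a_*\cO_\Delta(\Gamma)$ is IT$_0$, and (F1) applies.

In the last case, apply (F2) to the cyclic cover of $\Delta$ defined by $\rho$. Since $A$ is simple and $a(\Delta)\ne A$, the sheaf $a_*\cO_\Delta(K_\Delta+L_\rho)$ is M-regular. So $h(K_\Delta+L_\rho|_\Delta)\ge1$. Also $h(M|_\Delta)\ge1$, and we conclude by Corollary \ref{BM}.
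\end{proof}

We will use the following form of the base-point-free pencil trick. If $N_1$ and $N_2$ are base-point-free divisors on a smooth projective variety, general members of $|N_1|$ and $|N_2|$ have no common component. Hence, for any divisor $\Gamma$,
\begin{equation}\label{pencil}
h^0(\Gamma)\ge h^0(\Gamma-N_1)+h^0(\Gamma-N_2)-h^0(\Gamma-N_1-N_2).
\end{equation}

\begin{prop}\label{rankone}
Assume that $a:Y\to A$ is birational, that $A$ is simple or $n=2$, and that $P_2(X)<3\cdot2^{n-1}$. Let $\rho$ be a character with $h_\rho=h_{\rho^{-1}}=1$. Then one of the following holds:
\begin{itemize}
\item[\rm(1)] $\cG_\rho$ and $\cG_{\rho^{-1}}$ are line bundles defining the same principal polarization $\Theta$, so that $a_*D_\rho\equiv2\Theta$;
\item[\rm(2)] $X$ has a base of type {\rm III} and $P_2(X)=3\cdot2^{n-1}-1$.
\end{itemize}
\end{prop}

\begin{proof}
The sheaves $E_1=\cG_\rho$ and $E_2=\cG_{\rho^{-1}}$ have rank one. By (F2) they are M-regular, and their higher cohomological loci are finite. Let $\Lambda_i,\delta_i,\ell_i$ be as in Lemma \ref{hone}; then $c_1(E_i)=\delta_i\ell_i$. After blowing up $Y$, we may assume that the images of the $a^*E_i$ are invertible, and write
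$$K_Y+L_\rho=M_1+F_1,\qquad K_Y+L_{\rho^{-1}}=M_2+F_2,$$
where $\cO_Y(M_i)$ is the image of $a^*E_i$, and $F_i$ is effective and exceptional. On a suitable \'etale cover, $M_i$ is the sum of a divisor of class $\ell_i$ and a base-point-free divisor $N_i$. In particular, $M_i$ is nef and big.

By (\ref{pencil}) and Lemma \ref{hone}(3),
\begin{equation}\label{key}
\begin{aligned}
P_2(X)\ge h(M_1+M_2)&\ge h(E_1\tw{\ell_2})+h(E_2\tw{\ell_1})-\chi(\ell_1+\ell_2)\\
&=2+(\delta_1+\delta_2-1)\bigl(\chi(\ell_1+\ell_2)-\chi(\ell_1)-\chi(\ell_2)\bigr).
\end{aligned}
\end{equation}
Expand $\chi(\ell_1+\ell_2)$ in the eigenvalues of $\ell_2$ with respect to $\ell_1$, and pair each monomial with the complementary one. This shows that the last factor is at least $(2^n-2)/\sqrt{\delta_1\delta_2}$; when $\delta_1=\delta_2$, equality holds only if $\ell_1=\ell_2$. Since $P_2(X)-2\le\frac32(2^n-2)$, we get
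$$\delta_1+\delta_2-1\le\tfrac32\sqrt{\delta_1\delta_2}.$$
Up to exchanging $\rho$ and $\rho^{-1}$, this leaves $(\delta_1,\delta_2)=(1,1)$, $(1,2)$, or $(2,2)$. In the last case, $\ell_1=\ell_2$ and
\begin{equation}\label{tight}
h(M_1+M_2)=P_2(X)=3\cdot2^{n-1}-1.
\end{equation}

\medskip\noindent{\bf Claim 1:} if $\delta_1=1$, then (1) holds.

Write $\Theta=\ell_1$ and $\delta=\delta_2$. We assume $\ell_2\ne\Theta$ and look for a contradiction.

Suppose $n\ge3$. The endomorphism $u=\varphi_{\Lambda_2}\varphi_\Theta$ of $A$ has positive eigenvalues $\lambda_1,\dots,\lambda_n$ on the tangent space, with $\prod\lambda_j=\delta$ and $\prod(1+\lambda_j)=\delta\chi(\Theta+\ell_2)$. As $A$ is simple, $u-1$ is an isogeny, so $\prod(\lambda_j-1)^2\ge1$. By superadditivity of the geometric mean,
$$\prod(1+\lambda_j)^2=\prod\bigl(4\lambda_j+(\lambda_j-1)^2\bigr)\ge(4\delta^{1/n}+1)^n\ge5^n\delta^{4/5}.$$
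Now (\ref{key}) gives $P_2(X)\ge5^{n/2}\delta^{2/5}-\delta+1\ge5^{n/2}>3\cdot2^{n-1}-1$, a contradiction.

Suppose $n=2$, and let $H=c_1(E_2)$, so that $H^2=2\delta$. Then (\ref{key}) reads $P_2(X)\ge2+\Theta H$, and the Hodge index theorem leaves only $\Theta H=3$. Let $C_1,\dots,C_k$ be the components of $a_*D_\rho$. We have
$$\Theta\equiv\sum a_iC_i,\qquad H\equiv\sum(1-a_i)C_i,\qquad0<a_i<1.$$

If $\delta=1$, put $x_i=\Theta C_i$, $y_i=HC_i$, and $m_i=\min(x_i,y_i)$. Then $\sum x_i=\sum y_i=5$ and $\sum(a_ix_i+(1-a_i)y_i)=4$. Hence $x_i\ne y_i$ for some $i$, and $\sum m_i\le3$. The classes $3H-\Theta$ and $3\Theta-H$ are ample, so $x_i+y_i\le4m_i-1$. Summing gives $k\le2$. As $\Theta$ and $H$ are not proportional, $k=2$, and equality holds throughout. One of the pairs $\{x_i,y_i\}$ is then $\{2,5\}$, which contradicts $\sum x_i=\sum y_i=5$.

If $\delta=2$, the classes $e=H-\Theta$ and $f=\Theta-e$ satisfy $e^2=f^2=0$ and $ef=1$. So $A$ is the product of two elliptic curves of classes $e$ and $f$, and
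$$\sum C_i\equiv3e+2f,\qquad\sum(1-2a_i)C_i\equiv e.$$
Call $C_i$ horizontal if $C_ie>0$. We have $\sum C_ie=2$ and $\sum a_iC_ie=1$. If some horizontal component has $a_i\ne1/2$, there are two of them, $C_1$ and $C_2$; they are sections of $A\to A/e$, and $C_1-C_2$ is proportional to $e$, so they are disjoint. Otherwise, the second relation requires at least two vertical components. Removing two leaves a divisor of class $e+2f$, which is a union of fibers of the two projections by the K\"unneth formula. In both cases, $\sum C_i$ has simple normal crossings. Lemma \ref{formula}, applied to the cyclic cover defined by $\rho$, gives
$$P_2(X)\ge h^0(2K_Y+D_\rho)=\chi(3e+2f)=6.$$
This contradiction proves Claim 1.

\medskip
From now on, $\delta_1=\delta_2=2$ and $\ell_1=\ell_2=\ell$. Put $B=\widehat A$, and let $Y'\to B$ be the base change of $a$ by the isogeny $\varphi_{\Lambda_1}=\varphi_{\Lambda_2}$, of degree $4$. We keep the same names for pull-backs, and work modulo $\Pic^0(B)$. The sequence of Lemma \ref{hone} becomes
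$$0\to\cO_B\to\Lambda^{\oplus2}\to E_1\to0,$$
with $\Lambda\equiv\Lambda_1$. Since $E_1$ is torsion-free, the two sections span a pencil without fixed component, which is $|\Lambda|$. The two sections generating $N_1$ define a birational morphism $Y'\to\widetilde B$ to its total space. Likewise, $E_2$ defines a second pencil in the same numerical class.

\medskip\noindent{\bf Claim 2:} all members of $|\Lambda|$ are reduced, a general member is normal, and $\widetilde B$ is normal.

If $2\Gamma\le\Lambda$ with $\Gamma>0$, then $h^0(2\Gamma)\ge2$. As there is no fixed component, $\Lambda=2\Gamma$, which is impossible because $h^0(\Lambda)<2^n$.

Dividing $B$ by a nonzero element of $K(\Lambda)$, we see that $|\Lambda|$ is spanned by the pull-backs of a theta divisor and of a translate of it. These two divisors have no common component. The theta divisor of an indecomposable principally polarized abelian variety is normal (\cite{EL}). So, in codimension one, a theta divisor is singular only along the intersections of two components coming from different factors, and such an intersection determines these two components. Hence, at each generic point of the base locus, one of our two members is smooth, and at most one member of the pencil is singular. Bertini's theorem and Serre's criterion now give Claim 2.

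\medskip\noindent{\bf Claim 3:} the two pencils coincide, and $F_1$ and $F_2$ are exceptional over $\widetilde B$.

Let $\Phi\subset Y'$ be a general fiber of the first pencil, and $\overline\Phi\in|\Lambda|$ its image. We have $h(E_2\tw\ell)=2^n-\frac12$. Restricting $K_{Y'}+L_{\rho^{-1}}+M_1$ to $\Phi$ and using Kawamata--Viehweg vanishing, we get
\begin{align*}
h(K_\Phi+L_{\rho^{-1}}+\Lambda)&\le4\bigl(P_2(X)-2^n+\tfrac12\bigr)\\
&=2^{n+1}-2=h(\cO_{\overline\Phi}(2\Lambda)).
\end{align*}
The divisor on the left is $(2\Lambda+N_2+F_2)|_\Phi$, and its direct image on $B$ is IT$_0$. A general section of $N_2$ embeds $\cO_{\overline\Phi}(2\Lambda)$ in this direct image, and by (F1) the embedding is an isomorphism. Since $\overline\Phi$ is normal, a general divisor $(N_2+F_2)|_\Phi$ is exceptional over $\overline\Phi$. So the second pencil is constant on $\Phi$, and the pencils coincide.

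Every exceptional divisor of $\widetilde B\to B$ has the form $\Sigma\times\PP^1$, where $\Sigma$ is a component of the base locus, so it cuts a divisor on $\overline\Phi$. Hence none of them occurs in $F_2$. By symmetry, the same is true of $F_1$. This proves Claim 3.

\medskip
Since $K_{\widetilde B}=\Lambda-N$, Claim 3 shows that the image of $\sum a_{\rho,i}D_i$ on $\widetilde B$ is an effective $\QQ$-Cartier divisor numerically equivalent to $2N$. Such a divisor is a combination of full fibers: it is vertical, and after subtracting the largest possible multiple of a fiber, it is disjoint from that fiber by connectedness. The fibers are reduced, so the coefficients $b_j$ lie strictly between $0$ and $1$, and $\sum b_j=2$. For $\rho^{-1}$ we get $\sum(1-b_j)=2$. Thus the image of $D_\rho$ consists of exactly four fibers.

It remains to show that no component $\Delta$ of $D-D_\rho$ survives on $V=\widetilde B/K(\Lambda)$. The divisor $M_2$ comes from an ample divisor on $V$, so it would be big on $\Delta$. By (\ref{tight}) and Lemma \ref{extra}, $K_\Delta+L_\rho+M_2$ would then have no section on the general fiber of $\Delta\to a(\Delta)$. In particular, $\Delta$ is contracted by $a$, and this fiber is a line $C=\{x\}\times\PP^1$. We have $K_\Delta C=-2$ and $M_2C=1$. At least three of the four branch fibers are smooth at $x$, and $C$ meets them transversally, so the cyclic cover defined by $\rho$ is ramified on $C$. Hence $L_\rho C\ge1$, and the divisor has nonnegative degree on $C$, a contradiction. So (2) holds.
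\end{proof}

\begin{theo}\label{gap}
Let $X$ be a smooth projective variety of maximal Albanese dimension with $n=\kappa(X)\ge2$. Assume that $A$ is simple and $P_2(X)<3\cdot2^{n-1}$. Then one of the following holds:
\begin{itemize}
\item[\rm(1)] $X$ has a base of dimension $n$ and type {\rm I}, {\rm II}, or {\rm III}, and $P_2(X)$ is respectively $2^n$, $2^n+1$, or $3\cdot2^{n-1}-1$;
\item[\rm(2)] $P_2(X)>\sqrt2\cdot2^n$, the morphism $a:Y\to A$ is birational, and all ramification indices of $W$ over divisors of $A$ are odd.
\end{itemize}
\end{theo}

\begin{proof}
Assume first that $a:Y\to A$ is birational. Since $W$ is of general type, there are characters with $a_*D_\rho\ne0$. For these, $c_1(\cG_\rho)\ne0$, so $\cG_\rho$ is M-regular by (F2), and $h_\rho>0$. If $P_2(X)\le\sqrt2\cdot2^n$, then (\ref{basic}) gives $h_\rho=h_{\rho^{-1}}=1$.

If some ramification index is even, we can take $\rho$ of order a power of $2$. After squaring repeatedly, we may assume $a_*D_\rho\ne0$ and $a_*D_{\rho^2}=0$. By purity, $\rho^2$ defines an \'etale cover of $A$. Hence $h_\rho=h_{\rho^{-1}}$, and both are $1$ by (\ref{basic}).

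So Proposition \ref{rankone} applies unless (2) holds. In its first case, Lemma \ref{extra} with $M=a^*\cG_{\rho^{-1}}$ shows that a component of $a_*(D-D_\rho)$ would give $P_2(X)\ge2^n+2^{n-1}$. Thus $(A,a_*D)$ has type I, and $P_2(X)=2^n$.

Assume now that $a:Y\to A$ is not birational. By (F2), $a_*\omega_Y$ is $E$ if $g>n$, and $\cO_A\oplus E$ if $g=n$, where $E\ne0$ is M-regular with finite higher cohomological loci. By (\ref{basic}) for the trivial character, $h(E)=1$. Let $\delta,\ell$ be as in Lemma \ref{hone}. As before, write $K_Y=M+F$, where $\cO_Y(M)$ is the image of $a^*E$. If $g>n$, then
$$P_2(X)\ge h(E\tw\ell)=2^g-1\ge3\cdot2^{n-1}.$$
So $g=n$, and $r=\rank E\ge1$.

The divisor $F$ is exceptional. Indeed, $a$ is finite and flat over the points of codimension one, and there $E$ consists of the linear forms on $a_*\cO_Y$ that vanish on $1$. For an algebra of length at least $2$ over a field, these forms generate the dual module, since the span of $1$ contains no nonzero ideal. Consequently $a_*\cO_Y(F)\subset\cO_A\oplus E^\vee$. After an isogeny, $E^\vee\subset U^\vee$ embeds in a sum of $r$ line bundles of class $-\ell$. We obtain
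$$h(F+2\ell)\le\frac{2^n+r}\delta,\qquad h(K_Y+\ell)=2^n-1+\frac{r+1}\delta.$$
Applying (\ref{pencil}) to $K_Y+M$, with $N_1=N_2=M-\ell$ on an \'etale cover, gives
$$P_2(X)\ge2h(K_Y+\ell)-h(F+2\ell)\ge2^{n+1}-2-\frac{2^n-3}\delta.$$
For $\delta\ge2$, this is at least $3\cdot2^{n-1}-\frac12$, which is excluded. So $\delta=1$, and $E$ is a principal polarization $\Theta$. The Stein factorization $V$ of $a$ is then a double cover branched along a reduced divisor of class $2\Theta$. We have $h(K_Y+\Theta)=2^n+1$, and Lemma \ref{extra} shows that $D$ is exceptional. Thus $(V,0)$ is a base of type II, and $P_2(X)=2^n+1$.
\end{proof}

\begin{exam}\label{example}
Let $W$ be a double cover of an abelian variety of dimension $n$, branched along a smooth member of $|2\Theta|$. By Lemma \ref{formula}, $G=\ZZ/2$ gives type I with $P_2=2^n$, and the trivial group gives type II with $P_2=2^n+1$.

For type III, let $B$ be simple and $\Lambda$ of type $(1,\dots,1,2)$. There is no fixed component, since a sum of two ample divisors has at least $2^n$ sections. In a suitable coordinate, $K(\Lambda)$ acts on $\PP^1$ by $y\mapsto\pm y^{\pm1}$. For $c\ne\pm2$, this action lifts to the elliptic curve $C:w^2=y^4+cy^2+1$, preserving $dy/w$. The normalization $W$ of $(\widetilde B\times_{\PP^1}C)/K(\Lambda)$ is a double cover of $V$ branched along a divisor of type III. It is of general type, being ramified over the simple abelian variety $A=B/K(\Lambda)$.

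Let $X$ be a smooth model of $(K\times W)/(\ZZ/2)$, with $K$ an elliptic curve. The branch divisor on $A$ has $\chi=2^{2n-1}\ne2^n$. So Lemma \ref{formula} and the proof of Theorem \ref{gap} give
$$q(X)=\dim(X)=n+1,\qquad\kappa(X)=n,\qquad P_2(X)=3\cdot2^{n-1}-1.$$
\end{exam}

\section{Varieties with $P_2(X)\le5$}

We now make no assumption on $A$. The first step is to bound the Kodaira dimension.

\begin{prop}\label{kappa}
If $P_2(X)\le5$, then $\kappa(X)=d(X)\le2$.
\end{prop}

\begin{proof}
We may assume $n\ge1$. Theorem \ref{minimal} gives $1\le d(X)\le2$. Suppose $d(X)<n$, and choose a kernel $T$ with $e(T)=d(X)$. The morphisms $Y\to A/T'$ are jointly generically finite, so for some kernel $T'$, the image of $Y$ in $A/T\times A/T'$ has dimension $>d(X)$. By Lemma \ref{reduction}(2), $e(T')\ne1$. Thus $e(T)=e(T')=2$.

By Lemma \ref{reduction}(1) and Theorem \ref{minimal}, $X_T$ and $X_{T'}$ have $P_2=4$ and bases of type I. Their spaces of bicanonical forms meet inside $H^0(X,2K_X)$ in dimension at least $3$. On an abelian surface, $|2\Theta|$ maps onto a Kummer quartic or a smooth quadric, and neither is a cone. So the ratios of the common sections generate a field of transcendence degree $2$. It lies in the function fields of both Iitaka bases, which are algebraically closed in $\mathbb C(Y)$. These two fields are therefore equal, contrary to the choice of $T'$.
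\end{proof}

\begin{lemm}\label{elliptic}
If $n=d(X)=2$ and $\kappa(Y)=1$, then $P_2(X)\ge6$.
\end{lemm}

\begin{proof}
By Kawamata's theorem, the minimal model of $Y$ is $(F\times\widetilde C)/H$, where $F$ is an elliptic curve, $\widetilde C$ has genus at least $2$, and $H\subset F$ acts faithfully on $\widetilde C$. Let $f:Y\to C=\widetilde C/H$ be the elliptic fibration, $\gamma\ge1$ the genus of $C$, and $m_j$ the multiplicities of the multiple fibers. Put $e=DF$ and $\theta=2\gamma-2+\sum(1-1/m_j)$. Choose $\rho$ with $h_\rho$ and $h_{\rho^{-1}}$ positive. Then $L_\rho F$ and $L_{\rho^{-1}}F$ are positive and divisible by each $m_j$, and their sum is at most $e$.

Let $\eta$ be a divisor on $C$ of positive degree such that $K_Y-f^*\eta$ is effective modulo $\Pic^0(Y)$. Let $D'$ be the horizontal part of $D$. The Riemann--Hurwitz formula, applied to its components, gives $\chi(\omega_{D'})\ge e\theta/2$. Hence
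$$P_2(X)\ge\chi(K_Y+D'+f^*\eta)=\chi(\omega_{D'})+e\deg\eta\ge e(\theta/2+\deg\eta).$$
If $\gamma\ge2$, take $\eta=K_C$; we get $P_2(X)\ge3e\ge6$. If $\gamma=1$, the abelian cover $\widetilde C\to C$ has at least two branch points, so $\theta\ge1$ and $e\ge4$. Taking for $\eta$ an eigensheaf of positive degree in the direct image of $\omega_{\widetilde C}$, we get $P_2(X)\ge3e/2\ge6$.
\end{proof}

\begin{theo}\label{five}
Let $X$ be a smooth projective variety of maximal Albanese dimension. Then $P_2(X)\le5$ if and only if $X$ has a base $(V,D_V)$ which is a point, a curve of genus $\gamma\ge1$ with $2\le3\gamma-3+\deg D_V\le5$, or a surface of type {\rm I}, {\rm II}, or {\rm III}. The base can be chosen with $\dim(V)=\kappa(X)$ and $h^0(V,2K_V+D_V)=P_2(X)$.
\end{theo}

\begin{proof}
Each of these bases gives $P_2(X)\le5$ by Lemma \ref{formula}. Conversely, assume $P_2(X)\le5$. If $n=0$, the base is a point. If $n=1$, then $P_2(X)=3\gamma-3+\deg D$ by Lemma \ref{formula}, and $P_2(X)\ge2$. By Proposition \ref{kappa} and Lemma \ref{elliptic}, we are left with $n=d(X)=2$ and $\kappa(Y)\in\{0,2\}$.

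Suppose $\kappa(Y)=2$. The minimal model of $Y$ satisfies $K^2+\chi=P_2(Y)\le5$, $\chi\ge1$, and $K^2\ge4\chi$ (\cite{Pa}). So $K^2=4$ and $\chi=1$. By \cite{BPS1} or \cite{LZ}, the equality $K^2=4\chi$ implies that $A$ is a surface and that the canonical model $V$ is a double cover of $A$, branched along an ample divisor with negligible singularities. Since $\chi=1$, its class is $2\Theta$. We have $h(K_Y+\Theta)=5$, so $D$ is exceptional by Lemma \ref{extra}. The base $(V,0)$ has type II.

Suppose $\kappa(Y)=0$. Then $a$ is birational (\cite{Ka}). By Lemma \ref{symmetry} and (\ref{basic}), there is a character with $h_\rho=h_{\rho^{-1}}=1$. By Proposition \ref{rankone}, either $X$ has a base of type III and $P_2(X)=5$, or $\cG_\rho$ and $\cG_{\rho^{-1}}$ are line bundles of class $\Theta$ and $a_*D_\rho\equiv2\Theta$. In the latter case, we must show that $a_*D=a_*D_\rho$.

Let $\Delta$ be the sum of the nonexceptional components of $D-D_\rho$, and suppose $\Delta\ne0$. Then
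$$5\ge\chi(K_Y+L_\rho+a^*\Theta+\Delta)=4+\chi(\omega_\Delta)+L_\rho\Delta+a^*\Theta\cdot\Delta.$$
All terms are nonnegative, so $e=a_*\Delta$ is an elliptic curve with $\Theta e=1$. Thus $A$ is a product of elliptic curves and $\Theta\equiv e+f$. Let $C_i$ be the components of $a_*D_\rho$, and let $\tau$ be a character ramified along $\Delta$. We have
$$a_*L_\tau\equiv be+\sum b_iC_i,\qquad0<b<1.$$
The intersection of this class with $f-e$ is an integer, so $C_ie\ne C_if$ for some $i$. Since $\sum C_ie=\sum C_if=2$, some $C_j$ has degree $0$ on $e$ or on $f$, and is a fiber of one of the projections. The residual divisor has class $e+2f$ or $2e+f$, so it is a union of fibers. Hence $a_*D$ is a simple normal crossing divisor of class $3e+2f$, and Lemma \ref{formula} gives $P_2(X)=6$. This contradiction shows that $(A,a_*D)$ has type I, and then $P_2(X)=4$.
\end{proof}

\begin{rema}
Simplicity cannot be omitted from Theorem \ref{gap}. A product of two smooth threefolds of type II has $\kappa=6$ and $P_2=81$, which lies strictly between $2^6+1$ and $\sqrt2\cdot2^6$.
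\end{rema}

\end{document}
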